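\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Dense elastic transmission eigenvalues]{Homogeneous isotropic elastic bodies with~dense transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the interior transmission problem of three-dimensional elasticity for two homogeneous isotropic materials. Earlier discreteness results for its eigenvalues assume that the contrast of the elasticity tensors is definite or zero. We show that discreteness can fail for an indefinite contrast. If the Lam\'e parameters obey one algebraic relation, then a smooth convex body has eigenvalues that are dense in a half-line. For different shear moduli, and apart from three density ratios, this relation is the exact obstruction to discreteness on smooth bodies. On Lipschitz bodies discreteness fails for an open set of materials that borders on the definite range. The eigenfunctions are built from waves of large angular momentum near a cylindrical part of the boundary.
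\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In this note we apply the quasimode construction of Pankrashkin~\cite{pan}, designed for indefinite Laplacians, to the discreteness problem for elastic transmission eigenvalues.

Let $D\subset\RR^3$ be a bounded Lipschitz domain with boundary $\Sigma$ and outer unit normal $\nu$. Consider two homogeneous isotropic materials $j\in\{0,1\}$, with densities $\rho_j>0$ and Lam\'e parameters satisfying $\mu_j>0$ and $3\lambda_j+2\mu_j>0$. Put
\[
e(u):=\tfrac12(\nabla u+\nabla u^{T}),\quad
\sigma_j(u):=\lambda_j(\dv u)I+2\mu_je(u),\quad L_ju:=\dv\sigma_j(u).
\]
A number $E\in\CC$ (the squared frequency) is a \emph{transmission eigenvalue} if there is a non-zero pair $u_0,u_1\in H^1(D,\CC^3)$ with
\begin{equation}\label{itp}
L_ju_j+E\rho_ju_j=0\ \text{ in } D,\qquad
u_1=u_0,\quad \sigma_1(u_1)\nu=\sigma_0(u_0)\nu\ \text{ on }\Sigma.
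\end{equation}
The sampling methods of inverse scattering, which recover an inclusion $D$ of material $1$ in a background of material $0$, are justified at frequencies that are not transmission eigenvalues. It is therefore a basic question whether these eigenvalues form a discrete set. We refer to \cite{ch,cv} for surveys.

For the Helmholtz equation with a constant refractive index different from~$1$ the answer is always positive. In fact it suffices that the contrast has a strict sign near the boundary~\cite{syl}. Non-discrete examples are known for scalar equations with anisotropic coefficients~\cite{lv}.

The elastic problem was studied in \cite{cha,ca,bg} and, for the widest range of materials, by Bellis, Cakoni and Guzina~\cite{bcg}. These works prove discreteness, under conditions on the densities, when the difference of the elasticity tensors is definite or zero. We write $[\mu]:=\mu_1-\mu_0$, and similarly for other material constants. Definiteness then means
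\begin{equation}\label{def}
[\mu]\ne0,\qquad [\lambda]/[\mu]>-\tfrac23,
\end{equation}
that is, one material is stiffer than the other in both shear and compression. There is one trivial case of non-discreteness: if $[\mu]=[\rho]=0$, then every shear wave solves \eqref{itp}. To our knowledge it has remained open whether discreteness can fail for materials with different shear moduli.

The following observation links this question with~\cite{pan}. For the indefinite Laplacian with critical contrast, the leading contributions of the two sides of the interface cancel. What remains is a scalar operator on the interface whose symbol depends on the curvature~\cite{cpp}. It was found in \cite{pan} that, on a cylinder, a wave with angular frequency $m$ and axial frequency of order $\sqrt m$ balances this curvature term against the spectral parameter, which produces a half-line of essential spectrum. We will see that the same cancellation takes place in \eqref{itp}, for one of the three polarizations and for ordinary materials with positive moduli.

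\subsection{Main results}

Denote
\[
y_j:=\frac{\lambda_j+\mu_j}{\lambda_j+3\mu_j}\in(0,1),\qquad
\Theta:=\rho_1(1+2y_1^2)-\rho_0(1+2y_0^2).
\]
We call the pair of materials \emph{critical} if
\begin{equation}\label{crit}
\mu_1\ne\mu_0,\qquad \mu_1y_1=\mu_0y_0.
\end{equation}
An example is $(\lambda_0,\mu_0)=(3,3)$, $(\lambda_1,\mu_1)=(10,2)$, with Poisson ratios $\frac14$ and $\frac5{12}$.

We use cylindrical coordinates $(r,\theta,z)$. A function or a vector field has \emph{order} $m$ if its cylindrical components are $e^{\rmi m\theta}$ times functions of $(r,z)$. The second fundamental form $\II$ of $\Sigma$ is taken positive for a ball. A bounded smooth domain of revolution is called \emph{admissible} if the principal curvature of $\Sigma$ along the parallels vanishes nowhere; on the axis we mean the common value of the two principal curvatures. A \emph{cylindrical portion of curvature} $\varkappa$ is a subset $\{r=1/|\varkappa|,\ z_-<z<z_+\}$ of $\Sigma$, where $\varkappa>0$ if $D$ lies on its inner side and $\varkappa<0$ otherwise.

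\begin{theorem}\label{thm1}
Let the materials be critical with $\Theta\ne0$, and let $D$ be an admissible domain with a cylindrical portion of curvature $\varkappa$. Let $E_0\in\RR$ satisfy
\[
\varkappa\,[\mu]\,\Theta\,E_0\le0.
\]
Then for every sufficiently large $m\in\NN$ there is a real transmission eigenvalue $E_m$, with an eigenfunction of order $m$, such that $E_m=E_0+\cO(m^{-1/2})$. In particular, the transmission eigenvalues are dense in a half-line.
\end{theorem}

For a concrete body, take a smooth convex function $\psi\ge0$ on $\RR$ with $\psi^{-1}(0)=[-1,1]$ and consider the capsule
\[
D_*:=\{r^2+\psi(z)<1\}.
\]
It is smooth and convex, and it has a cylindrical portion of curvature $1$. Its curvature along the parallels is $2/|\nabla(r^2+\psi)|>0$, so it is admissible.

\begin{corollary}\label{cor1}
Let the materials be critical.
\begin{itemize}
\item[(a)] If $[\mu]\Theta<0$, which holds in particular for $\rho_1=\rho_0$, then the real transmission eigenvalues of $D_*$ are dense in $[0,\infty)$.
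\item[(b)] If $\Theta\ne0$, then those of the hollow capsule $2D_*\setminus\overline{D_*}$ are dense in $\RR$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{crit} the numbers $[\mu]$ and $[y]$ have opposite signs, so equal densities give $[\mu]\Theta<0$. The hollow capsule is admissible and has cylindrical portions of both signs. Now apply Theorem~\ref{thm1}.
\end{proof}

For smooth bodies the relation \eqref{crit} is essentially the only obstruction. The next statement is a routine application of ellipticity with a parameter, as used for scalar problems in~\cite{lv}.

\begin{proposition}\label{prop}
Assume that $[\mu]$, $[\mu y]$, $[\rho\mu]$ and $[\rho(\lambda+2\mu)]$ are all non-zero. Then the transmission eigenvalues of every bounded smooth domain form a discrete subset of $\CC$.
\end{proposition}

Together with Theorem~\ref{thm1} this gives an exact criterion.

\begin{corollary}\label{cor2}
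Let $\mu_1\ne\mu_0$, and exclude the at most three values of $\rho_1/\rho_0$ for which $\Theta\,[\rho\mu]\,[\rho(\lambda+2\mu)]=0$. Then the transmission eigenvalues are discrete for all bounded smooth domains if and only if $\mu_1y_1\ne\mu_0y_0$.
\end{corollary}

On Lipschitz bodies no exact relation between the materials is needed, and the constant $-\frac23$ in \eqref{def} cannot be lowered.

\begin{theorem}\label{thm2}
Let $[\mu]\ne0$ and $-1<[\lambda]/[\mu]<-\frac23$, and let the densities be arbitrary. For every countable set $\mathcal E\subset\RR$ there is a bounded Lipschitz domain of revolution, homeomorphic to a ball and smooth outside one circle, for which each point of $\mathcal E$ is a transmission eigenvalue of infinite multiplicity.
\end{theorem}

We do not decide the cases excluded in Corollary~\ref{cor2}, nor the case of Lipschitz bodies for the remaining non-critical materials outside \eqref{def}.

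Theorem~\ref{thm1} is proved in Section~\ref{sec2}. The reduction to a scalar operator is modelled on \cite{cpp}, and the quasimodes are those of \cite{pan}. Since \eqref{itp} is not a self-adjoint eigenvalue problem, and since we want true eigenfunctions, an additional step based on the rotational symmetry is needed. In Section~\ref{sec3} we prove Theorem~\ref{thm2} by attaching thin ribs to the cylinder, each of which traps one wave of large order. Section~\ref{sec4} contains the proof of Proposition~\ref{prop}.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

\subsection{Reduction to the boundary}\label{sec21}

A subscript $m$ on a function space denotes the subspace of elements of order $m$. Such elements satisfy $(m-1)|u|\le|\partial_\theta u|$, and they are eigenfunctions of the generator of rotations with eigenvalue $\rmi m$. Hence, for $m\ge2$,
\begin{equation}\label{gain}
\|u\|_{L^2(D)}\le Cm^{-1}\|\nabla u\|_{L^2(D)},\qquad
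\|f\|_{H^{s-1}(\Sigma)}\le C_sm^{-1}\|f\|_{H^s(\Sigma)}.
\end{equation}
All operators below commute with the rotations. We write $\Psi^k$ for the classical pseudodifferential operators of order $k$ on $\Sigma$. By \eqref{gain}, an operator in $\Psi^{-1}$ has norm $\cO(m^{-1})$ on $H^s_m(\Sigma)$.

Let $P_j\phi$ be the solution of $L_ju=0$ with boundary value $\phi$, and put $\Lambda_j\phi:=\sigma_j(P_j\phi)\nu$. We use two standard facts, see \cite{bdm,nu,see}.
\begin{itemize}
\item[(F1)] The map $P_j:H^{-1/2}(\Sigma)\to L^2(D)$ is bounded. The operators $\Lambda_j\in\Psi^1$ and $P_j^*P_j\in\Psi^{-1}$ are symmetric, and their principal symbols are obtained by replacing $D$ with the tangent half-space.
\item[(F2)] Let $D$ be given near the origin by $x_3<G(x')$, with $G(0)=0$ and $\nabla G(0)=0$. In the coordinates $x'$, each homogeneous component of the full symbol of $\Lambda_j$, and each of its $x'$-derivatives, is at $x'=0$ a polynomial in the numbers $\partial^\alpha G(0)$, $|\alpha|\ge2$. Its coefficients depend only on the covector and the material. The same holds for the powers of $-\Delta_\Sigma$, and the property is preserved by products and adjoints.
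\end{itemize}

Denote
\[
a_j(u,v):=\int_D\Big(\lambda_j\dv u\,\overline{\dv v}+2\mu_j\,e(u):\overline{e(v)}\Big)\dd x.
\]
On $H^1_0(D)$ one has $a_j(u,u)\ge\mu_j\|\nabla u\|^2$. By \eqref{gain}, the Dirichlet realization $\mathcal A_j$ of $-L_j$ is therefore bounded below by $cm^2$ on fields of order $m$.

From now on $E$ varies in a fixed compact interval around $E_0$, and $m$ is large. The solution of $L_ju+E\rho_ju=0$ of order $m$ with boundary value $\phi\in H^{1/2}_m(\Sigma)$ is
\[
u=P_j\phi+E\rho_j(\mathcal A_j-E\rho_j)^{-1}P_j\phi .
\]
Testing the equation with $P_j\phi'$ shows that the traction of $u$ is
\[
\Lambda_j\phi-E\rho_jP_j^*P_j\phi-E^2\rho_j^2P_j^*(\mathcal A_j-E\rho_j)^{-1}P_j\phi.
\]
Thus $E$ is a transmission eigenvalue with an eigenfunction of order $m$ as soon as the operator
\begin{equation}\label{TE}
T(E):=T-EM+R(E),\qquad T:=\Lambda_1-\Lambda_0,\quad M:=\rho_1P_1^*P_1-\rho_0P_0^*P_0,
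\end{equation}
has a non-trivial kernel in $H^{1/2}_m(\Sigma)$. Here $R(E):H^{-1/2}_m\to H^{1/2}_m$ is symmetric, depends continuously on $E$ in norm, and has norm $\cO(m^{-2})$.

\subsection{Three explicit computations}\label{sec22}

We drop the index $j$ and use repeatedly the identities
\begin{equation}\label{yid}
(\lambda+\mu)(1-y)=2\mu y,\qquad \lambda(1-y)+\mu(1-3y)=0.
\end{equation}

\emph{The half-space $\{x_3<0\}$.} For a tangent vector $\xi\ne0$ put $\hat\xi:=\xi/|\xi|$ and consider the orthonormal basis
\[
v_\pm:=(\nu\pm\rmi\hat\xi)/\sqrt2,\qquad v_\perp:=\nu\times\hat\xi
\]
of $\CC^3$. Let $\varphi:=e^{\rmi\xi\cdot x'+|\xi|x_3}$, so that $\nabla\varphi=\sqrt2|\xi|\varphi v_+$. The fields $\varphi v_+$ and $\varphi v_\perp$ are harmonic and divergence-free, and their tractions are $2\mu|\xi|\varphi v_+$ and $\mu|\xi|\varphi v_\perp$. The field
\[
u=\varphi\,(v_--2y|\xi|x_3v_+)
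\]
has $\dv u=\sqrt2(1-y)|\xi|\varphi$ and $\Delta u=-4y|\xi|^2\varphi v_+$, so $Lu=0$ by \eqref{yid}. As $\sqrt2\nu=v_++v_-$, its traction is
\begin{multline}\label{trac}
|\xi|\varphi\Big(\lambda(1-y)(v_++v_-)+\mu(v_--2yv_+)+\mu\big(v_+-y(v_++v_-)\big)\Big)\\
=2\mu y|\xi|\varphi v_-.
\end{multline}
Moreover, $\int_{-\infty}^0|u|^2\dd x_3=(1+2y^2)/(2|\xi|)$. By (F1), the principal symbols of $T$ and $M$ satisfy, in the basis $(v_-,v_+,v_\perp)$,
\begin{equation}\label{symb}
\sigma(T)=|\xi|\diag\big(2[\mu y],\,2[\mu],\,[\mu]\big),\qquad
\langle\sigma(M)v_-,v_-\rangle=\frac{\Theta}{2|\xi|}.
\end{equation}
For critical materials the first diagonal entry vanishes.

\emph{The cylinder $\{r<1\}$.} Let $Z:=x_1+\rmi x_2$, $b:=(1,-\rmi,0)$, $m\ge1$, and
\[
u=Z^{m+1}b-y(m+1)(r^2-1)Z^{m-1}\bar b.
\]
Then $\dv u=2(m+1)(1-y)Z^m$ and $\Delta u=-4y(m+1)\nabla Z^m$, so $Lu=0$. On the boundary $Z^{m+1}b+Z^{m-1}\bar b=2Z^m\nu$. The traction is given by the same expression as in \eqref{trac}, with $|\xi|\varphi v_-$ replaced by $(m+1)Z^{m+1}b$ and $|\xi|\varphi v_+$ by $(m+1)Z^{m-1}\bar b$. Since $Z^{m+1}b=e^{\rmi m\theta}(\mathbf e_r-\rmi\mathbf e_\theta)$ for $r=1$, we get
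\begin{equation}\label{cyl}
\Lambda\phi=2\mu y(m+1)\phi\qquad\text{for }\phi=e^{\rmi m\theta}(\mathbf e_r-\rmi\mathbf e_\theta).
\end{equation}

\emph{The unit ball.} Let $p$ be a harmonic homogeneous polynomial of degree $n\ge1$. The field $\nabla p$ solves $Lu=0$ and has traction $2\mu(n-1)\nabla p$. Put
\[
w:=(2n+1)p\,x-|x|^2\nabla p,\quad u:=w-\frac c2(|x|^2-1)\nabla p,\quad
c:=\frac{y(2n+3)(n+1)}{n+(1-y)/2}.
\]
Then $\Delta u=-c(2n+1)\nabla p$ and $\dv u=dp$ with $d:=(2n+3)(n+1)-nc$. The choice of $c$ means that $(\lambda+\mu)d=\mu c(2n+1)$, that is, $Lu=0$. On the sphere $(2n+1)p\,x=w+\nabla p$, and the traction is
\begin{align*}
\lambda dp\,x&+\mu\big((x\cdot\nabla)u-u+\nabla(x\cdot u)\big)\\
&=\mu nw+\mu(n+1-c)\nabla p+\mu(c-n-1)(2n+1)p\,x=\mu(c-1)w.
\end{align*}
We have $\mu(c-1)=\mu y(2n+4+y)-\mu+\cO(n^{-1})$. For critical materials $\mu_0y_0[y]=-y_0y_1[\mu]$, and therefore
\begin{equation}\label{ball}
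\begin{gathered}
Tw=\big(-\beta+\cO(n^{-1})\big)w,\qquad T\nabla p=2[\mu](n-1)\nabla p,\\
\beta:=(1+y_0y_1)[\mu]\ne0.
\end{gathered}
\end{equation}

\subsection{A scalar operator on $\Sigma$}

Let $N:=(-\Delta_\Sigma)^{1/2}$. Its negative powers are set to zero on locally constant functions, which play no role below. The operators
\[
J_\pm f:=\frac{f\nu\pm\nabla_\Sigma N^{-1}f}{\sqrt2},\qquad J_\perp f:=\nu\times\nabla_\Sigma N^{-1}f
\]
belong to $\Psi^0$ and have principal symbols $v_\pm$ and $\rmi v_\perp$. Put $J':=(J_+,J_\perp)$ and $K:=\diag(2[\mu],[\mu])$. By \eqref{crit} and \eqref{symb},
\[
TJ_-\in\Psi^0,\qquad J'^*TJ'-NK\in\Psi^0.
\]
We correct $J_-$ by an operator of order $-1$ and define
\[
J:=J_--J'K^{-1}N^{-1}J'^*TJ_-,\qquad A:=N^{1/2}J^*TJN^{1/2}.
\]
Then
\[
J'^*TJ=(I-J'^*TJ'K^{-1}N^{-1})J'^*TJ_-\in\Psi^{-1},\qquad J^*TJ-J_-^*TJ_-\in\Psi^{-1}.
\]
In particular, $A\in\Psi^1$ is a symmetric scalar operator.

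The operator $U:=(J,J')$ has a unitary principal symbol. Hence $U^*U-I$ and $UU^*-I$ lie in $\Psi^{-1}$, and $U$ and $U^*$ are invertible on $H^{\pm1/2}_m$ for large $m$. Put
\[
V:=U\diag(N^{1/2},N^{-1/2},N^{-1/2}).
\]
By the above and by \eqref{symb}, we have modulo $\Psi^{-1}$
\[
V^*TV\equiv\diag(A,K),\qquad V^*MV\equiv\diag(\Theta/2,0,0).
\]
Since $V:L^2\to H^{-1/2}$ is bounded, \eqref{TE} gives on $H^1_m\times L^2_m\times L^2_m$
\begin{equation}\label{normal}
V^*T(E)V=\diag\big(A-\tfrac12\Theta E,\,K\big)+R_m(E),\qquad \|R_m(E)\|=\cO(m^{-1}).
\end{equation}
Here $R_m(E)$ is a bounded self-adjoint operator on $(L^2_m)^3$, and it is norm continuous in $E$.

\subsection{The symbol of $A$}

We find the symbol from invariance and model geometries. This device was used for the elastic Neumann--Poincar\'e operator in~\cite{roz}.

\begin{lemma}\label{lem1}
The principal symbol of $A$ is $-\beta|\xi|\,\II(v_\perp,v_\perp)$. On a cylindrical portion, in the flat coordinates $(\theta/|\varkappa|,z)$ with dual variables $(\eta,\zeta)$, the full symbol $\alpha_1+\alpha_0+\dots$ of $A$ does not depend on the base point, and
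\[
\alpha_1(\eta,\zeta)=-\frac{\beta\varkappa\zeta^2}{\sqrt{\eta^2+\zeta^2}},\qquad \alpha_0(\eta,0)=0\ \text{ for }\eta>0.
\]
\end{lemma}

\begin{proof}
The definition of $A$ makes sense for any smooth domain, and $A$ has the property (F2). Dilating the domain by a factor $\tau$ multiplies $A$ by $\tau^{-2}$ and $\partial^\alpha G(0)$ by $\tau^{1-|\alpha|}$. So the component of degree $2-k$ of the symbol is a polynomial of weight $k$, where $\partial^\alpha G(0)$ has weight $|\alpha|-1$. In particular, the principal symbol is linear in $\II$.

The construction commutes with all isometries, because $J_\perp$ always occurs together with its adjoint. Invariance under rotations of the tangent plane and under the reflection $v_\perp\mapsto-v_\perp$ shows that the principal symbol is
\[
|\xi|\big(c_1\II(\hat\xi,\hat\xi)+c_2\II(v_\perp,v_\perp)\big),
\]
with constants $c_1,c_2$ that depend only on the materials. On a cylindrical portion the symbol is translation invariant by locality. The flat coordinate is $\varkappa^{-1}\arcsin(\varkappa x_1)$, so the same count of weights shows that $\alpha_0$ is $\varkappa^2$ times a function of $(\eta,\zeta)$ that is independent of $\varkappa$.

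Now consider the compact flat manifold $\{r\le1\}\times(\RR/2\pi\ZZ)$. The corresponding operator $A$ has the same symbol as on a cylindrical portion with $\varkappa=1$. Here $J_-e^{\rmi m\theta}=e^{\rmi m\theta}(\mathbf e_r-\rmi\mathbf e_\theta)/\sqrt2$, so \eqref{crit} and \eqref{cyl} give $TJ_-e^{\rmi m\theta}=0$. Hence $Ae^{\rmi m\theta}=0$ for all $m\ge1$. This forces $\alpha_1(1,0)=\alpha_0(1,0)=0$, and in particular $c_1=0$.

On the unit sphere the principal symbol of $J_-^*TJ_-$ is thus the constant $c_2$. Let $Y=p|_\Sigma$ be a normalized spherical harmonic of degree $n$. On $\Sigma$ the fields
\[
w=(n+1)Y\nu-\nabla_\Sigma Y,\qquad \nabla p=nY\nu+\nabla_\Sigma Y
\]
are orthogonal, and $J_-Y$ is a unit vector in their span. Its component along $\nabla p/\|\nabla p\|$ is
\[
\frac{n-\sqrt{n(n+1)}}{\sqrt{2n(2n+1)}}=\cO(n^{-1}).
\]
By \eqref{ball}, $c_2=\lim_{n\to\infty}\langle TJ_-Y,J_-Y\rangle=-\beta$.
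\end{proof}

The operator $A$ is not elliptic, but its restriction to a fixed order behaves like an elliptic one.

\begin{lemma}\label{lem2}
The operator $A_m:=A|_{H^1_m}$ is self-adjoint in $L^2_m(\Sigma)$ and has compact resolvent.
\end{lemma}

\begin{proof}
Let $X:=\partial_\theta$. If the symbol of $X$ vanishes at $(x,\xi)$, then either $x$ lies on the axis or $v_\perp=\pm\mathbf e_\theta$. In both cases $\II(v_\perp,v_\perp)\ne0$, since $D$ is admissible. So $A^2+X^*X$ is elliptic of order two.

If $f\in L^2_m$ and $Af\in L^2$, then $(A^2+X^*X)f=A(Af)+m^2f\in H^{-1}$, and hence $f\in H^1_m$. Thus the symmetric operator $A_m$ coincides with its adjoint. Its domain is compactly embedded in $L^2_m$.
\end{proof}

\subsection{Quasimodes}

Put
\[
\eta_m:=|\varkappa|m,\qquad \zeta_m:=\Big(-\frac{\Theta E_0}{2\beta\varkappa}\,\eta_m\Big)^{1/2}.
\]
The number $\zeta_m$ is real, by the assumption on $E_0$ and because $\beta$ has the sign of $[\mu]$. Following \cite{pan}, take $0\ne\chi\in C^\infty_c(z_-,z_+)$ and define on the cylindrical portion
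\[
f_m:=\chi(z)\,e^{\rmi m\theta+\rmi\zeta_mz}.
\]
We extend $f_m$ by zero. Its $L^2$-norm does not depend on $m$.

Let $\alpha(\eta,\zeta)$ be a classical symbol with the expansion from Lemma~\ref{lem1}. Since $\alpha_0(\eta,0)=0$ and $|\partial_\zeta\alpha_0|\le C/\eta$, we have
\[
\Big|\alpha(\eta,\zeta)+\frac{\beta\varkappa\zeta^2}{\eta}\Big|\le C\Big(\frac{\zeta^4}{\eta^3}+\frac{1+|\zeta|}{\eta}\Big),\qquad \eta\ge1,\ \zeta\in\RR.
\]
As $\zeta_m=\cO(\sqrt m)$ and $-\beta\varkappa\zeta_m^2/\eta_m=\frac12\Theta E_0$, it follows that
\begin{equation}\label{est}
\big|\alpha(\eta_m,\zeta_m+s)-\tfrac12\Theta E_0\big|\le Cm^{-1/2}(1+s^4),\qquad s\in\RR.
\end{equation}

Choose $\tilde\chi\in C^\infty_c(z_-,z_+)$ equal to $1$ near the support of $\chi$. On functions supported in the band over the support of $\chi$, the operator $A$ differs by a smoothing operator from $\tilde\chi$ times the Fourier multiplier $\alpha$ of the infinite cylinder. By \eqref{gain}, the smoothing operator contributes $\cO(m^{-1})$ when applied to $f_m$. Plancherel's theorem and \eqref{est} give
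\[
\big\|(A-\tfrac12\Theta E_0)f_m\big\|^2\le\frac Cm\int_\RR(1+s^4)^2|\hat\chi(s)|^2\dd s+\cO(m^{-2})=\cO(m^{-1}).
\]
By Lemma~\ref{lem2}, the operator $A_m$ therefore has an eigenvalue
\begin{equation}\label{eig}
\gamma_m=\tfrac12\Theta E_0+\cO(m^{-1/2}).
\end{equation}

\subsection{Conclusion}

Let $\Pi$ be the spectral projection of $A_m$ for the interval $\{|\gamma-\frac12\Theta E_0|\le1\}$, regarded as a projection in the first component of $(L^2_m)^3$. It has finite rank. Let $|\Theta(E-E_0)|\le1$. The compression of $\diag(A-\frac12\Theta E,K)$ to $\ker\Pi$ then has an inverse that is bounded uniformly in $m$ and $E$. For large $m$ the same is true for the compression of the operator \eqref{normal}.

The Schur complement of \eqref{normal} on the range of $\Pi$ is a Hermitian matrix $S(E)$. It is continuous in $E$ and satisfies
\[
\big\|S(E)-(\Pi A_m\Pi-\tfrac12\Theta E)\big\|=\cO(m^{-1}).
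\]
Suppose that $\gamma_m$ is the $k$th eigenvalue of $\Pi A_m\Pi$ on the range of $\Pi$. By the min-max principle, the $k$th eigenvalue of $S(E)$ is a continuous function of $E$ equal to $\gamma_m-\frac12\Theta E+\cO(m^{-1})$. In view of \eqref{eig} and $\Theta\ne0$, it vanishes at some point $E_m=E_0+\cO(m^{-1/2})$.

Hence $V^*T(E_m)Vx=0$ for some non-zero $x\in H^1_m\times L^2_m\times L^2_m$. Then $\phi:=Vx$ is a non-zero element of $H^{1/2}_m$, and $T(E_m)\phi=0$ because $V^*$ is injective on $H^{-1/2}_m$. By Subsection~\ref{sec21}, $E_m$ is a transmission eigenvalue. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

The problem \eqref{itp} is symmetric in the two materials, so we may assume that $[\mu]>0$. Then
\begin{equation}\label{range}
[\lambda]+[\mu]>0>3[\lambda]+2[\mu].
\end{equation}
Let $E_1,E_2,\dots$ be a sequence in which each point of $\mathcal E$ occurs infinitely often. We construct a domain for which $E_k$ has an eigenfunction of order $m_k$, where $m_1<m_2<\dots$. Eigenfunctions of different orders are linearly independent, so this proves the theorem.

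\subsection{Candidates for the domain}

Let $\eps\in(0,1)$ and $\ell>2$. These numbers will be fixed in Subsection~\ref{sec34} in terms of the materials alone. Pick $g\in C_c^\infty(-\eps,\eps)$ with $0\le g\le\ell$ and $g=\ell$ on $[-\frac\eps2,\frac\eps2]$. Given integers $m_1\ge\ell^2$ and $m_{k+1}\ge3m_k$, define for $t=(t_k)\in[0,1]^\NN$
\begin{gather*}
h_t(z):=\sum_{k\ge1}\frac{t_k}{m_k}\,g(m_kz-2),\\
\Phi_t(x',z):=\big((1+h_t(z))x',z\big),\qquad D_t:=\Phi_t(D_*).
\end{gather*}
The summands have disjoint supports. The domain $D_t$ is the union of the capsule $D_*$ and the ribs
\[
\omega_k:=\{1\le r<1+h_t(z),\ 1<m_kz<3\},\qquad |\omega_k|\le Cm_k^{-2}.
\]
It is smooth outside the circle $\{r=1,\ z=0\}$.

Since $|h_t'|\le\|g'\|_\infty$, the Lipschitz character of $D_t$ is bounded independently of $t$ and $(m_k)$. So the Sobolev inequality and Korn's second inequality~\cite{nit} hold with uniform constants. With \eqref{gain} this gives, for all large $m$,
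\begin{equation}\label{korn}
\|u\|_{L^6(D_t)}+\|u\|_{H^1(D_t)}\le C\|e(u)\|_{L^2(D_t)},\qquad u\in H^1_m(D_t).
\end{equation}

\subsection{A variational problem}

Fix $k$ and put $q_j(u,v):=a_j(u,v)-E_k\rho_j\langle u,v\rangle$, with integrals over $D_t$. If $m_k$ is large in terms of $E_k$, then $q_0(w,w)\ge\frac12\mu_0\|\nabla w\|^2$ for all $w\in H^1_0(D_t)$ of order $m_k$. For $u\in H^1_{m_k}(D_t)$ let $Wu$ be the unique field in $H^1_0(D_t)$ of order $m_k$ such that $q_0(u+Wu,w)=0$ for all such $w$.

Consider the Hermitian form
\[
F(u,v):=q_1(u,v)-q_0(u+Wu,v+Wv)=q_1(u,v)-q_0(u+Wu,v).
\]
With $Q(u):=a_1(u,u)-a_0(u,u)$ we have
\begin{equation}\label{F}
F(u,u)=Q(u)-E_k[\rho]\|u\|^2+q_0(Wu,Wu).
\end{equation}
Suppose that $u\ne0$ and $F(u,v)=0$ for all $v\in H^1_{m_k}(D_t)$. Since different orders are orthogonal for $q_0$ and $q_1$, the pair $u_1:=u$, $u_0:=u+Wu$ is then a weak solution of \eqref{itp} with $E=E_k$. So we study
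\[
\Gamma_k(t):=\inf\big\{F(u,u):\ u\in H^1_{m_k}(D_t),\ \|u\|_{L^2(D_t)}=1\big\}.
\]

\subsection{Lower bounds}

Let $e$ be a complex symmetric matrix, and suppose that one of its diagonal entries vanishes in some real orthonormal basis. Then $|\tr e|^2\le2|e|^2$. As $[\lambda]<0$, this gives
\begin{equation}\label{plane}
[\lambda]|\tr e|^2+2[\mu]|e|^2\ge2\big([\lambda]+[\mu]\big)|e|^2,
\end{equation}
and the constant on the right is positive by \eqref{range}. We use this in two ways.

First, in a half-space the tangential Fourier transform of $e(u)$ has zero diagonal entry in the direction $v_\perp$. By \eqref{plane} and Korn's inequality, $Q(u)\ge c\|\nabla u\|^2$ there. The usual localization and flattening of the boundary yield G\aa rding's inequality for $Q$ on every bounded smooth domain. We apply it to the domain $D_t^{k}$ obtained from $D_t$ by keeping only the ribs $\omega_1,\dots,\omega_{k-1}$. These domains form a compact smooth family, so the constants depend on $m_1,\dots,m_{k-1}$ but not on $t$.

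Second, a field of order $m\ge1$ satisfies $|e(u)_{\theta\theta}|\le2m|u|$ for $r\ge1$. We apply \eqref{plane} to $e(u)$ with this entry removed and use Young's inequality. This shows that on the ribs the integrand of $Q(u)$ is at least $c|e(u)|^2-Cm^2|u|^2$.

Adding the two estimates, we find $c_k,C_k>0$, depending on $m_1,\dots,m_{k-1}$, such that for all $t$ and all $u\in H^1_{m_k}(D_t)$
\begin{equation}\label{gard}
Q(u)\ge c_k\|e(u)\|^2_{L^2(D_t)}-C_k\|u\|^2_{L^2(D_t)}-Cm_k^2\|u\|^2_{L^2(D_t\setminus D_t^k)}.
\end{equation}
By \eqref{korn}, \eqref{F} and \eqref{gard}, the form $F$ satisfies a G\aa rding inequality on $H^1_{m_k}(D_t)$, uniformly in $t$. In particular, $\Gamma_k(t)$ is finite and attained.

Now let $t_k=0$. Then $|D_t\setminus D_t^k|\le Cm_{k+1}^{-2}$. H\"older's inequality, \eqref{gain} and \eqref{korn} give
\[
F(u,u)\ge\Big(c_k-C\big(C_k+|E_k|\big)m_k^{-2}-Cm_k^2m_{k+1}^{-4/3}\Big)\|e(u)\|^2 .
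\]
Hence
\begin{equation}\label{pos}
\Gamma_k(t)>0\qquad\text{whenever }t_k=0,
\end{equation}
provided that $m_k$ is large in terms of $E_k,m_1,\dots,m_{k-1}$, and that $m_{k+1}$ is large in terms of $m_1,\dots,m_k$.

\subsection{A test function in a rib}\label{sec34}

Let $t_k=1$, and write $m:=m_k$ and $s:=m(r-1)$. Fix a smooth function $\chi:\RR\to[0,1]$ that vanishes for $s\le0$ and equals $1$ for $s\ge1$. With $Z$ and $b$ as in Subsection~\ref{sec22}, define in $\omega_k$
\[
u:=\chi(s)\Big(\frac{Z^{m+1}}{m+1}\,b+\Big(z-\frac2m\Big)Z^m\mathbf e_z\Big),\qquad f:=\chi(s)Z^m.
\]
Extended by zero, both belong to $H^1_m(D_t)$. In this subsection the constants depend only on the materials and on $\chi$.

The strain of the field in brackets is $Z^mI$ plus $(z-2/m)$ times the symmetrized product of $\nabla Z^m$ and $\mathbf e_z$. Since $|z-2/m|\le\eps/m$ in $\omega_k$, we obtain there
\[
|e(u)-fI|\le C\big(\eps+\mathbf 1_{\{s<1\}}\big)r^m,\qquad |u|\le Cm^{-1}r^m,\qquad |\nabla f|\le Cmr^m.
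\]
As $m\ge\ell^2$, we have $e^{s-1/2}\le r^m\le e^s$ in $\omega_k$. Therefore $\|r^m\|^2_{L^2(\omega_k)}$ and $\|f\|^2$ are both comparable to $\eps m^{-2}e^{2\ell}$, while the region $s<1$ contributes at most $C\eps m^{-2}$. With $\delta:=\eps+e^{-\ell}$ this gives
\[
\|e(u)-fI\|\le C\delta\|f\|,\qquad \|u\|\le Cm^{-1}\|f\|,\qquad \|\nabla f\|\le Cm\|f\|.
\]
In particular,
\[
Q(u)\le\Big(3\big(3[\lambda]+2[\mu]\big)+C\delta\Big)\|f\|^2.
\]

Let $w\in H^1_0(D_t)$ have order $m$. Poincar\'e's inequality in the variable $z$ gives $\|w\|_{L^2(\omega_k)}\le2\eps m^{-1}\|\nabla w\|$. Hence
\[
\Big|\int f\,\overline{\dv w}\,\dd x\Big|=\Big|\int\nabla f\cdot\overline w\,\dd x\Big|\le C\eps\|f\|\,\|\nabla w\|.
\]
Moreover, $\sigma_0(u)$ differs from $(3\lambda_0+2\mu_0)fI$ by at most $C\delta\|f\|$ in $L^2$. If $m^2\ge|E_k|/\delta$, it follows that $|q_0(u,w)|\le C\delta\|f\|\|\nabla w\|$. Taking $w=Wu$ and using $q_0(Wu,Wu)=-q_0(u,Wu)$, we get $q_0(Wu,Wu)\le C\delta^2\|f\|^2$. By \eqref{F},
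\[
F(u,u)\le\Big(3\big(3[\lambda]+2[\mu]\big)+C\delta\Big)\|f\|^2.
\]
In view of \eqref{range}, we can fix $\eps$ and $\ell$ so that the bracket is negative. Then
\begin{equation}\label{neg}
\Gamma_k(t)<0\qquad\text{whenever }t_k=1.
\end{equation}

\subsection{Conclusion}

Each condition imposed on $m_k$ is a lower bound in terms of $E_k$ and the preceding integers. So the sequence $(m_k)$ can be chosen inductively such that \eqref{pos} and \eqref{neg} hold for all $k$.

We claim that $\Gamma_k$ is continuous on $[0,1]^\NN$ in the product topology. Let $t^n\to t$, and pull the forms back to the fixed space $H^1_{m_k}(D_*)$ by composition with $\Phi_{t^n}$. The differentials of $\Phi_{t^n}$ and their inverses are uniformly bounded and converge almost everywhere. Hence the operators representing $q_0$ and $q_1$ converge strongly. By uniform coercivity so do the operators $W$, and thus the operators representing the forms $F_n$ converge strongly to that of $F$. Testing with a minimizer for $t$ gives $\limsup\Gamma_k(t^n)\le\Gamma_k(t)$.

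Conversely, the minimizers $u_n$ for $t^n$ are bounded in $H^1$, by the uniform G\aa rding inequality. Along a subsequence realizing the lower limit, they converge weakly in $H^1$ and strongly in $L^2$ to some $u$, which is normalized for $t$. In the identity
\[
F_n(u_n,u_n)=F_n(u_n-u,u_n-u)+2\operatorname{Re}F_n(u,u_n-u)+F_n(u,u),
\]
the first term is at least $-C\|u_n-u\|_{L^2}^2\to0$. The second term tends to $0$, and the third tends to $F(u,u)\ge\Gamma_k(t)$. This proves the claim.

The Poincar\'e--Miranda theorem~\cite{kul} states that continuous functions $\Gamma_1,\dots,\Gamma_n$ on $[0,1]^n$ have a common zero if each $\Gamma_k$ is positive on the face $t_k=0$ and negative on the face $t_k=1$. We apply it for each $n$, with $t_k=0$ for $k>n$. By the compactness of $[0,1]^\NN$ and by continuity, there is a point $t$ with $\Gamma_k(t)=0$ for all $k$. For this $t$ and each $k$, the form $F$ is non-negative and vanishes at a minimizer $u$. Hence $F(u,\cdot)=0$, and $E_k$ is a transmission eigenvalue of $D_t$ with an eigenfunction of order $m_k$. \qed

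\section{Proof of Proposition~\ref{prop}}\label{sec4}

Write $E=-\tau^2$, where $\tau=0$ or $|\arg\tau|<\pi/4$. For $(\xi,\tau)\ne0$, the Dirichlet problem for $L_j-\tau^2\rho_j$ in the half-space has, by coercivity, a unique decaying solution with tangential frequency $\xi$. Let $B_j(\xi,\tau)$ be the matrix that maps its boundary value to its traction.

The function $d:=\det(B_1-B_0)$ is homogeneous of degree $3$ and depends on $\xi$ only through $|\xi|$. For $\xi\ne0$ it is holomorphic in $\tau$ and continuous at $\tau=0$. By \eqref{symb}, and by solving the one-dimensional problem for $\xi=0$,
\[
d(\xi,0)=4[\mu]^2[\mu y]\,|\xi|^3,\qquad
d(0,\tau)=\big[\sqrt{\rho\mu}\,\big]^2\big[\sqrt{\rho(\lambda+2\mu)}\,\big]\tau^3 .
\]
Both coefficients are non-zero by assumption. In particular, for $|\xi|=1$ the function $d(\xi,\cdot)$ has at most countably many zeros. So there is a ray in the $\tau$-plane such that $d(\xi,\tau)\ne0$ for all $(\xi,\tau)\ne0$ with $\tau$ on the ray.

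This means that \eqref{itp} is elliptic with a parameter along the ray. By the theorem of Agranovich and Vishik~\cite{av}, for large $\tau$ on the ray the corresponding inhomogeneous problem defines an isomorphism
\[
H^2(D)\times H^2(D)\to L^2(D)\times L^2(D)\times H^{3/2}(\Sigma)\times H^{1/2}(\Sigma).
\]
A change of $E$ is a compact perturbation. By the analytic Fredholm theorem, the eigenvalues with eigenfunctions in $H^2$ form a discrete set.

Finally, let $(u_0,u_1)$ be any $H^1$-solution of \eqref{itp}, with boundary value $\phi$. Then $u_j-P_j\phi\in H^2(D)$, so $T\phi\in H^{1/2}(\Sigma)$. The operator $T$ is elliptic by \eqref{symb}. Hence $\phi\in H^{3/2}(\Sigma)$ and $u_j\in H^2(D)$. \qed

\end{document}
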